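\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\T}{\mathcal T}

\title{Forbidden Ordered Patterns in Tournaments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose we wish to order the vertices of a tournament so that the backward arcs form a graph with no induced copy of a fixed ordered graph $B$. If $B$ has two vertices, this is possible exactly when the tournament has no cyclic triangle. Rundstr\"om, Spirkl, Vitorino and Xing conjectured that for every larger $B$ there are infinitely many minimal tournaments with no such ordering.

We prove this conjecture, and we determine the complexity of the problem for every $B$: it is NP-complete as soon as $B$ has three vertices. In particular, recognizing poset tournaments is NP-complete, and it is NP-hard to decide, given a tournament $S$, whether the $S$-free tournaments have bounded domination number. The proofs combine a quasirandom blow-up with a Ramsey-type analysis of the orderings of a product construction.

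We also show that poset tournaments of clique number two can have arbitrarily large chromatic number, which disproves a conjecture of Aboulker et al.
\end{abstract}

\section{Introduction}

\subsection{Background and motivation}

Let $T$ be a tournament and let $\prec$ be an ordering of its vertices. The {\em backedge graph} of $\prec$ is the ordered graph on $V(T)$ in which $u \prec v$ are adjacent if and only if $v \rightarrow u$. Many properties of tournaments assert that some backedge graph is simple. For example, $T$ is {\em $k$-colorable}, meaning that $V(T)$ can be split into $k$ transitive sets, if and only if it has a $k$-colorable backedge graph. The least such $k$ is the {\em chromatic number} of $T$. In the same way, the {\em clique number} of $T$ is the smallest clique number of a backedge graph of $T$ \cite{AACL}.

We study the properties defined by forbidding a single pattern. Fix an ordered graph $B$. An ordering of $T$ is {\em $B$-free} if its backedge graph has no induced ordered copy of $B$. Let $\T(B)$ be the class of tournaments that have a $B$-free ordering. This class is {\em hereditary}, that is, closed under taking subtournaments. Hence it is described by its {\em obstructions}, which are the minimal tournaments outside it. Here are three examples.
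\begin{itemize}
\item If $B$ has two vertices, then $\T(B)$ is the class of transitive tournaments. Its only obstruction is the cyclic triangle.
\item If $B$ is the complete graph $K_b$, then $\T(B)$ consists of the tournaments of clique number less than $b$.
\item If $B$ is the path on $1<2<3$ with edges $12$ and $23$, then an ordering is $B$-free exactly when the backward arcs form a partial order. The members of $\T(B)$ are the {\em poset tournaments}, introduced by Chudnovsky, Kim, Liu, Seymour and Thomass\'e \cite{CKLST}.
\end{itemize}
Two questions arise for each $B$. Is the list of obstructions finite? If not, can the members of $\T(B)$ still be recognized efficiently?

The corresponding ordering problem for graphs has been studied since the work of Duffus, Ginn and R\"odl \cite{DGR}. Hell, Mohar and Rafiey \cite{HMR} showed that it can be solved in polynomial time whenever the forbidden patterns have three vertices. For tournaments, both kinds of behavior occur when several patterns are forbidden. One can decide in polynomial time if there is a backedge graph of maximum degree at most one \cite{DIRT}. On the other hand, it is NP-complete to decide if there is one that is a forest \cite{AAL}, or one that is $k$-colorable for a fixed $k \geq 2$ \cite{CHZ,FGSY}. Rundstr\"om, Spirkl, Vitorino and Xing \cite{RSVX} determined the obstructions for three classes of this kind, and two of their lists are finite. They conjectured \cite[Conjecture 6.1]{RSVX} that this never happens for a single pattern $B$ with at least three vertices.

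The earlier results on a single pattern that we are aware of concern $B=K_b$. Aubian \cite{Aubian} (see also Aubian and Coulomb \cite{AC}) proved that recognizing $\T(K_b)$ is NP-complete for $b \geq 4$. He conjectured the same for $b=3$, and a forthcoming proof is announced in \cite{RSVX}. Explicit infinite families of obstructions for $K_3$ and $K_4$ appear in \cite{AC}.

\subsection{Our main results}

Our first result proves the conjecture of \cite{RSVX}.

\begin{theorem}\label{thm:obstructions}
For every ordered graph $B$ with at least three vertices, $\T(B)$ has infinitely many obstructions.
\end{theorem}

Our second result answers the algorithmic question for every $B$. Note the contrast with graphs, where all patterns on three vertices are tractable.

\begin{theorem}\label{thm:NP}
Deciding if a tournament has a $B$-free ordering is NP-complete if $B$ has at least three vertices, and can be done in polynomial time otherwise.
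\end{theorem}

Theorem \ref{thm:obstructions} does not depend on any complexity assumption. Let us say that $B$ is {\em mixed} if it has both an edge and a non-edge, and {\em homogeneous} otherwise. The new part of Theorem \ref{thm:NP} is the mixed case, although we also give a short proof for homogeneous patterns. For mixed patterns we prove more. As we will see, if $B$ has $b$ vertices then $\T(B)$ contains every $(b-1)$-colorable tournament. Both theorems hold for every class between these two.

\begin{theorem}\label{thm:gap}
Let $B$ be a mixed ordered graph on $b$ vertices, and let $\T \subseteq \T(B)$ be a class that contains all $(b-1)$-colorable tournaments. Then deciding membership in $\T$ is NP-hard. If $\T$ is hereditary, then it has infinitely many obstructions.
\end{theorem}

Here is an application. A tournament $S$ is a {\em rebel} if the tournaments with no copy of $S$ have bounded domination number. It was proved in \cite{CKLST} that every $2$-colorable tournament is a rebel and that every rebel is a poset tournament. Thus Theorem \ref{thm:gap} gives the following.

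\begin{corollary}
Recognizing poset tournaments is NP-complete, and recognizing rebels is NP-hard.
\end{corollary}

The difficulty in proving Theorem \ref{thm:gap} is that a $B$-free ordering need not resemble a coloring. The same ordering may interleave many transitive sets, run through some of them backwards, and cut others into pieces. We deal with this in two steps. First we show that pairs joined in both directions can be simulated inside a tournament. Such pairs can serve both as edges and as non-edges of $B$. We then take many copies of one instance, linked by such pairs, and use Ramsey's theorem to find a few copies on which the ordering splits into blocks. If there is no copy of $B$, then the blocks turn out to define a proper coloring.

Our last result concerns the structure of poset tournaments. A class of tournaments is {\em $\vec{\chi}$-bounded} if the chromatic number of its members is bounded by a function of their clique number. Aboulker et al.\ \cite[Conjecture 14]{ACD} conjectured that the poset tournaments form such a class, and proved this for posets of bounded dimension. We show that the conjecture is false.

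\begin{theorem}\label{thm:poset}
For every $r$ there is a poset tournament with clique number at most $2$ and chromatic number at least $r$.
\end{theorem}

\subsection{Organization}
Section \ref{sec:prelim} contains the tools common to our two reductions. Mixed patterns are treated in Section \ref{sec:mixed}, where we prove Theorem \ref{thm:gap}. Section \ref{sec:hom} treats homogeneous patterns and completes the proofs of Theorems \ref{thm:obstructions} and \ref{thm:NP}. Theorem \ref{thm:poset} is proved in Section \ref{sec:poset}.

\section{Preliminary Lemmas}\label{sec:prelim}

Throughout the paper $B$ is a fixed ordered graph with vertices $1 < 2 < \dots < b$.

A digraph is {\em semicomplete} if every two distinct vertices are joined by at least one arc. A pair joined in both directions is a {\em digon}. A semicomplete digraph is {\em $k$-colorable} if its vertex set can be split into $k$ acyclic sets. An acyclic set contains no digon, so it spans a transitive tournament.

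Let $\prec$ be an ordering of a semicomplete digraph $S$, and let $u \prec v$. We say that the pair $uv$ {\em can serve as an edge} if $v \rightarrow u$, and {\em can serve as a non-edge} if $u \rightarrow v$. A digon can serve as both. A {\em copy} of $B$ is a sequence $v_1 \prec \dots \prec v_b$ such that $v_iv_j$ can serve as an edge whenever $ij \in E(B)$, and as a non-edge whenever $ij \notin E(B)$. We say that $S$ {\em forces} $B$ if every ordering of $S$ contains a copy of $B$. A tournament forces $B$ if and only if it is not in $\T(B)$.

We start with the source of our $B$-free orderings.

\begin{lemma}\label{lem:color}
Every $(b-1)$-colorable tournament has a $B$-free ordering.
\end{lemma}

\begin{proof}
Place the color classes $C_1,\dots,C_{b-1}$ one after the other. If $i$ and $i+1$ are adjacent in $B$, order $C_i$ so that all its arcs go forward. Otherwise order it so that all its arcs go backward. Suppose that $v_1 \prec \dots \prec v_b$ is a copy of $B$, and let $c(i)$ be the index of the class containing $v_i$. Let $i$ be the largest index with $c(i) \geq i$. It exists because $c(1) \geq 1$, and $i<b$ because $c(b) \leq b-1$. Then $i \leq c(i) \leq c(i+1) \leq i$, so both $v_i$ and $v_{i+1}$ lie in $C_i$. This contradicts the way $C_i$ was ordered.
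\end{proof}

The next lemma allows us to work with semicomplete digraphs instead of tournaments. Random structures were used to force a pattern in every ordering by Ne\v{s}et\v{r}il and R\"odl \cite{NR}, and random multipartite tournaments were used to force a subtournament by Fox, Gishboliner, Shapira and Yuster \cite[Lemma 2.1]{FGSY}. We use the same principle, with a Hadamard matrix in place of randomness so that the construction is deterministic.

\begin{lemma}\label{lem:blowup}
There is a polynomial-time algorithm which, given a semicomplete digraph $S$, constructs a tournament $T$ and a partition of $V(T)$ into sets $V_x$, $x \in V(S)$, with the following properties.
\begin{enumerate}
\item Each $V_x$ is transitive. If $x \rightarrow y$ and $xy$ is not a digon, then all arcs between $V_x$ and $V_y$ go from $V_x$ to $V_y$.
\item If $S$ forces $B$, then $T$ forces $B$.
\end{enumerate}
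\end{lemma}

\begin{proof}
Put $N = |V(S)|$, and let $n$ be the least power of $2$ with $n \geq 4b \cdot 9^{b+1}N^2$. Let $A$ be the $n \times n$ Sylvester--Hadamard matrix. Its entries are $\pm 1$ and its operator norm is $\sqrt{n}$. Hence for all $X,Y \subseteq [n]$ we have
\begin{equation}\label{eq:lindsey}
\Big| \sum_{p \in X,\, q \in Y} A_{p,q} \Big| \leq \sqrt{n|X||Y|}.
\end{equation}
Set $V_x = \{x\} \times [n]$, and orient the pairs mentioned in Item 1 as required there. For each digon, name its ends $x$ and $y$, and let $(x,p) \rightarrow (y,q)$ if $A_{p,q}=1$ and $(y,q) \rightarrow (x,p)$ otherwise.

To prove Item 2, fix an ordering of $T$ and put $L = \lfloor n/N \rfloor$. We scan the ordering in $N$ rounds, each starting where the previous one ended. A round ends as soon as it has passed $L$ vertices of a set $V_x$ that has not yet been selected. We then select $V_x$, and denote these $L$ vertices by $U_x$. An unselected set loses fewer than $L$ vertices in each round, so all $N$ rounds can be completed. The order of selection is an ordering of $S$, and if $x$ precedes $y$ in it then all of $U_x$ precedes all of $U_y$.

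Since $S$ forces $B$, this ordering of $S$ contains a copy $x_1,\dots,x_b$ of $B$. We choose vertices $u_i \in U_{x_i}$ one at a time, so that their arcs have the directions prescribed by $B$. Just before choosing $u_i$ we have, for every $j \geq i$, a set $Y_j \subseteq U_{x_j}$ of size at least $L/3^{i-1}$ whose vertices are joined to $u_1,\dots,u_{i-1}$ as prescribed. Initially $Y_j = U_{x_j}$. All these sets have size at least $\ell := L/3^b$, and $\ell^2 \geq n^2/(4 \cdot 9^bN^2) \geq 9bn$.

For $j>i$, let $X_j$ be the set of those $u \in Y_i$ that are joined in the prescribed direction to less than a third of $Y_j$. If $x_ix_j$ is not a digon, then $X_j$ is empty. If it is a digon, then (\ref{eq:lindsey}) gives $|X_j||Y_j|/3 \leq \sqrt{n|X_j||Y_j|}$, so $|X_j| \leq 9n/\ell$. The sets $X_j$ therefore cover fewer than $9bn/\ell \leq \ell$ vertices of $Y_i$. We choose $u_i \in Y_i$ outside them, and keep in each $Y_j$ only the vertices joined to $u_i$ as prescribed. After $b$ steps we obtain a copy of $B$ in $T$.
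\end{proof}

Both of our reductions start from a $3$-uniform hypergraph $H$ with at least one edge. Recall that $H$ is {\em $2$-colorable} if its vertices can be colored red and blue with no monochromatic edge. Say that $H$ is {\em $m$-locally $2$-colorable} if every set of at most $m$ of its edges forms a $2$-colorable hypergraph. We need two classical facts.

\begin{claim}[\cite{Lovasz}]\label{claim:Lovasz}
It is NP-hard to decide if a $3$-uniform hypergraph is $2$-colorable.
\end{claim}

\begin{claim}[\cite{EH}]\label{claim:EH}
For every $m$ there is a $3$-uniform hypergraph that is $m$-locally $2$-colorable but not $2$-colorable.
\end{claim}

\noindent
Indeed, Erd\H{o}s and Hajnal \cite{EH} constructed $3$-uniform hypergraphs of girth greater than $m$ that are not $2$-colorable, and a hypergraph with no cycles is $2$-colorable.

We encode $H$ by a graph $R=R(H)$. It has two vertices $v$ and $v'$ for each $v \in V(H)$, and a vertex $(e,v)$ for each $e \in E(H)$ and $v \in e$. Its edges are the pairs $\{v,v'\}$ and $\{v,(e,v)\}$. The sets $Z_e = \{(e,v) : v \in e\}$ are called the {\em triples} of $R$. They are pairwise disjoint and independent.

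\begin{observation}\label{obs:R}
Every red/blue coloring of $V(H)$ extends to a unique proper $2$-coloring of the graph $R$. In this extension, $Z_e$ is monochromatic if and only if $e$ is.
\end{observation}

Finally, suppose that we are given a set and some pairwise disjoint triples in it. A tournament on this set is {\em standard} if each of the triples spans a cyclic triangle, and all other pairs are oriented according to a linear order in which each of the triples is an interval. In a standard tournament, a set is acyclic if and only if it contains none of the triples.

\section{Mixed Patterns}\label{sec:mixed}

In this section we prove Theorem \ref{thm:gap}. It follows from the next statement.

\begin{theorem}\label{thm:mixed}
Let $B$ be mixed. There is a polynomial-time algorithm which, given a $3$-uniform hypergraph $H$, constructs a tournament $T$ with the following properties.
\begin{enumerate}
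\item If $H$ is not $2$-colorable, then $T$ forces $B$.
\item For every $m$, if $H$ is $m$-locally $2$-colorable, then every subtournament of $T$ with at most $m$ vertices is $(b-1)$-colorable.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:gap}]
If $H$ is $2$-colorable, then Item 2 with $m=|V(T)|$ shows that $T$ is $(b-1)$-colorable, so $T \in \T$. Otherwise $T \notin \T$ by Item 1. Thus membership in $\T$ is NP-hard by Claim \ref{claim:Lovasz}. Now suppose that $\T$ is hereditary. Given $m$, take $H$ from Claim \ref{claim:EH}. Then $T \notin \T$, so $T$ contains an obstruction. By Item 2, this obstruction has more than $m$ vertices.
\end{proof}

The proof of Theorem \ref{thm:mixed} uses the following description of the orderings of a product, which is a routine consequence of Ramsey's theorem. We write $x_t$ for the pair $(x,t)$, and call $t$ its {\em time}.

\begin{lemma}\label{lem:blocks}
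For all integers $w \geq 1$ and $q \geq 3$ there is $\rho = \rho(w,q)$ with the following property. Let $X$ be a set of size $w$, let $I$ be a set of at least $\rho$ integers, and let $\prec$ be an ordering of $X \times I$. Then there are a set $J \subseteq I$ of size $q$ and a partition of $X$ into a sequence of {\em blocks} such that the following hold.
\begin{enumerate}
\item If the block of $x$ precedes the block of $y$, then $x_s \prec y_t$ for all $s,t \in J$.
\item Every block is {\em increasing} or {\em decreasing}. This means that for all $x,y$ in the block, possibly equal, and all $s<t$ in $J$, we have $x_s \prec y_t$ in the first case and $y_t \prec x_s$ in the second.
\end{enumerate}
\end{lemma}

\noindent
We first deduce the theorem, and prove the lemma at the end of the section.

\begin{proof}[Proof of Theorem \ref{thm:mixed}]
Put $k=b-1$. Since $B$ is mixed, we have $k \geq 2$. We define a graph $\Gamma$ on a vertex set $W$ as follows. Take a clique $C=\{c_1,\dots,c_k\}$. For every pair $\{i,j\} \subseteq [k]$, add a new copy $R_{ij}$ of $R(H)$ and join all its vertices to all of $C \setminus \{c_i,c_j\}$. Let $D$ be a tournament on $W$ that is standard with respect to the triples of all the copies $R_{ij}$. Set
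\[
w = k+9\binom{k}{2}, \qquad q=b+2, \qquad M = \rho(w,q) \cdot |E(H)|^{\binom{k}{2}}.
\]
We define a semicomplete digraph $S$ on $W \times [M]$ by the following rules for distinct vertices $x_s$ and $y_t$.
\begin{enumerate}
\item[(a)] If $xy \in E(\Gamma)$, then $x_sy_t$ is a digon.
\item[(b)] If $xy \notin E(\Gamma)$ and $s<t$, then the only arc is $x_s \rightarrow y_t$. This includes the case $x=y$.
\item[(c)] If $xy \notin E(\Gamma)$ and $s=t$, then the only arc is directed as the arc between $x$ and $y$ in $D$.
\end{enumerate}
Let $T$ be the tournament obtained from $S$ by Lemma \ref{lem:blowup}. As $B$ is fixed, the construction takes polynomial time.

We start with Item 2. Let $Y$ be a set of at most $m$ vertices of $T$, and let $X$ be the set of those $x \in W$ for which $Y$ meets some $V_{x_t}$. Then $|X| \leq m$, so at most $m$ edges $e$ of $H$ have a copy of $Z_e$ inside $X$. Color $V(H)$ with two colors so that none of these edges is monochromatic. Using Observation \ref{obs:R}, transfer this coloring to each $R_{ij}$ with the colors $i$ and $j$, and give each $c_i$ the color $i$. This is a proper $k$-coloring of the graph $\Gamma$ in which no triple contained in $X$ is monochromatic. So each color class $X'$ of $X$ is independent in $\Gamma$ and acyclic in $D$. By (b) and (c), the set $X' \times [M]$ is acyclic in $S$. Item 1 of Lemma \ref{lem:blowup} now shows that $T[Y]$ is $k$-colorable.

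We turn to Item 1. Suppose that $H$ is not $2$-colorable. By Lemma \ref{lem:blowup}, it is enough to show that $S$ forces $B$. Assume to the contrary that $\prec$ is an ordering of $S$ with no copy of $B$.

Each time $t$ and each pair $\{i,j\}$ define a coloring of $V(H)$: a vertex $v$ is red if $v_t \prec v'_t$, where $v$ and $v'$ are taken in $R_{ij}$, and it is blue otherwise. This coloring has a monochromatic edge, which we call $e_{ij}(t)$. By the choice of $M$, there is a set $I$ of $\rho(w,q)$ times on which the whole list $(e_{ij}(t))_{\{i,j\}}$ is constant. Write $(e_{ij})$ for this list. Let $A_{ij}$ consist of the nine vertices $v$, $v'$ and $(e_{ij},v)$ of $R_{ij}$ with $v \in e_{ij}$. Apply Lemma \ref{lem:blocks} to $I$ and to the set $C \cup \bigcup A_{ij}$, which has size $w$. The arcs of $S$ depend only on the relative order of the times, so we may rename the resulting set $J$ as $[q]$. From now on we consider only these vertices and these times.

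We will use rule (b) through the following fact.
\begin{quote}
$(*)$ Suppose that the block of $x$ precedes the block of $y$. Then the pair $x_sy_t$ can serve as a non-edge if $s<t$, and as an edge if $s>t$.
\end{quote}
Inside a single block we have the following.

\begin{claim}\label{claim:oneblock}
Let $K$ be a clique of $\Gamma$ contained in one block, let $B^*$ be a mixed ordered graph on $|K|+1$ vertices, and let $J'$ be a set of $|K|+1$ times. Then $K \times J'$ contains a copy of $B^*$.
\end{claim}

\begin{proof}
Fix $x \in K$. By (b), a pair $x_sx_t$ can serve as a non-edge if the block is increasing, and as an edge if it is decreasing. Since $B^*$ is mixed, it has a pair of vertices of this kind. Assign $x$ to both of them, and assign the other elements of $K$ bijectively to the other vertices of $B^*$. Assign the times in $J'$ to the vertices of $B^*$ in increasing order if the block is increasing, and in decreasing order otherwise. The resulting vertices of $S$ appear in the right order. All pairs among them are digons, except for the pair coming from $x$, which serves as required.
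\end{proof}

By Claim \ref{claim:oneblock} with $B^*=B$, the clique $C$ meets at least two blocks. Hence we can choose $c_i$ in a block $P$ and $c_j$ in a later block $Q$, so that no block strictly between $P$ and $Q$ meets $C$. Put
\[
F = C \setminus \{c_i,c_j\}, \qquad A = A_{ij} \cup \{c_i,c_j\}.
\]
Note that $|F|=b-3$, and that in $\Gamma$ each vertex of $F$ is adjacent to all other vertices of $F \cup A$.

\begin{claim}\label{claim:twoblocks}
$A \subseteq P \cup Q$.
\end{claim}

\begin{proof}
Suppose that $y \in A$ lies in a third block. For $s,t \in \{2,4\}$ consider the $b$ vertices
\[
(F \times \{1\}) \cup \{(c_i)_s,\ (c_j)_t,\ y_3\}.
\]
Their relative order does not depend on $s$ and $t$. Indeed, $c_i$, $c_j$ and $y$ lie in different blocks, and their times are larger than $1$. All pairs are digons, except for $y_3(c_i)_s$ and $y_3(c_j)_t$. By $(*)$ we can choose $s$ so that the first of these serves as $B$ prescribes, and independently choose $t$ so that the second does. This gives a copy of $B$, a contradiction.
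\end{proof}

Call a vertex $x_t$ {\em inner} if $x \in A$ and $1<t<q$. Since $q \geq 5$, the times $2,3,4$ all qualify. For each $f \in F$ we choose one of $f_1$ and $f_q$, as follows. If $f \in P$, we take the one that precedes all inner vertices. If $f \in Q$, we take the one that follows all inner vertices. These choices are possible by Claim \ref{claim:twoblocks} and Lemma \ref{lem:blocks}. Every other $f$ lies in a block before $P$ or after $Q$, and we take $f_1$.

Each of the $b-3$ chosen vertices thus precedes all inner vertices or follows them all. Suppose that exactly $p-1$ of them precede the inner vertices, and let $B'$ be the ordered subgraph of $B$ induced by $\{p,p+1,p+2\}$. The chosen vertices form digons with each other and with all inner vertices, so they would extend any copy of $B'$ on inner vertices to a copy of $B$. Therefore
\begin{equation}\label{eq:inner}
\text{the inner vertices contain no copy of } B'.
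\end{equation}

\begin{claim}\label{claim:split}
If $x,y \in A_{ij}$ are adjacent in $\Gamma$, then one of them is in $P$ and the other is in $Q$.
\end{claim}

\begin{proof}
Otherwise, by Claim \ref{claim:twoblocks}, both lie in $P$ or both lie in $Q$. If $B'$ is mixed, then Claim \ref{claim:oneblock} gives a copy of $B'$ in $\{x,y\} \times \{2,3,4\}$, contradicting (\ref{eq:inner}). Suppose that $B'$ is homogeneous, and let $c$ be the one of $c_i,c_j$ that is not in the block of $x$ and $y$. The pair $x_3y_3$ is a digon. By $(*)$, for one $t \in \{2,4\}$ both $x_3c_t$ and $y_3c_t$ can serve as edges, and for the other both can serve as non-edges. So we again get a copy of $B'$, contradicting (\ref{eq:inner}).
\end{proof}

We can now finish the proof. Write $e=e_{ij}$, and work in the copy $R_{ij}$. For $v \in e$, Claim \ref{claim:split} shows that $v_t \prec v'_t$ holds if and only if $v \in P$. The edge $e$ is monochromatic at every time in $I$, so its three vertices lie in the same block. By Claim \ref{claim:split} again, the triple $Z_e$ lies in the other one of $P$ and $Q$.

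By (c), the set $Z_e \times \{3\}$ spans a cyclic triangle in $S$. In any ordering, a cyclic triangle has both a forward arc and a backward arc. Suppose first that $Z_e \subseteq P$. Then we can choose $x,y \in Z_e$ so that the pair $x_3y_3$ serves as $B'$ prescribes for its first two vertices. Let $v \in e$ be the neighbor of $x$ in $R_{ij}$, so that $v \in Q$. For $t \in \{2,4\}$ the vertex $v_t$ follows $x_3$ and $y_3$, and it forms a digon with $x_3$. By $(*)$ we can choose $t$ so that $y_3v_t$ also serves as $B'$ prescribes. This contradicts (\ref{eq:inner}). If $Z_e \subseteq Q$, the same argument applies, with $x_3,y_3$ playing the last two vertices of $B'$ and $v_t$ playing the first. This proves Item 1.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:blocks}]
Color each pair $s<t$ in $I$ by the relative order of the $2w$ elements $x_s,x_t$, $x \in X$. There are at most $(2w)!$ colors. If $\rho$ is large enough, Ramsey's theorem gives a set $J$ of size $q$ all of whose pairs have the same color. Rename it as $[q]$. Since $q \geq 3$, whether $x_s \prec y_t$ holds now depends only on $x$, on $y$, and on which of $s<t$, $s=t$, $s>t$ holds.

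Write $x \ll y$ if $x_s \prec y_t$ for all $s \neq t$. In this case we also have $x_t \prec y_t$ for all $t$. Indeed, if $x_s$ is the earlier of $x_1$ and $x_2$, then $x_s \prec x_{3-s} \prec y_s$. It follows that $\ll$ is a strict partial order.

Moreover, if $x \ll z$, then every $y$ satisfies $x \ll y$ or $y \ll z$. Otherwise there are $s,t \in \{1,3\}$ with $y_2 \prec x_s$ and $z_t \prec y_2$, which gives $z_t \prec x_s$, a contradiction. Hence incomparability under $\ll$ is an equivalence relation, and $\ll$ orders its classes linearly. We take these classes as the blocks, and Item 1 follows.

Let $x \neq y$ lie in the same block. If exactly one of $x_1 \prec y_2$ and $y_1 \prec x_2$ held, then we would have $x \ll y$ or $y \ll x$. If both hold, then $x_1 \prec y_2 \prec x_3$. If neither holds, then $x_3 \prec y_2 \prec x_1$. So each of these two statements is equivalent to $x_1 \prec x_2$, and by symmetry to $y_1 \prec y_2$. Thus the truth of $x_1 \prec y_2$ is the same for all $x,y$ in the block, equal or not. This is Item 2.
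\end{proof}

\section{Homogeneous Patterns}\label{sec:hom}

Reversing an ordering replaces its backedge graph by the complement. Hence the complete and the empty ordered graphs on $b$ vertices define the same class, and it is enough to consider $B=K_b$. Here we prove the following analogue of Theorem \ref{thm:mixed}.

\begin{theorem}\label{thm:clique}
Let $b \geq 3$. There is a polynomial-time algorithm which, given a $3$-uniform hypergraph $H$, constructs a tournament $T$ with the following properties.
\begin{enumerate}
\item If $H$ is not $2$-colorable, then $T$ forces $K_b$.
\item For every $m$, if $H$ is $m$-locally $2$-colorable, then every subtournament of $T$ with at most $m$ vertices is in $\T(K_b)$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorems \ref{thm:obstructions} and \ref{thm:NP}]
Membership in $\T(B)$ is in NP, since an ordering can be checked in polynomial time. If $b \leq 2$ the problem is trivial or amounts to testing transitivity. If $B$ is mixed, then by Lemma \ref{lem:color} we may apply Theorem \ref{thm:gap} with $\T=\T(B)$. If $B$ is homogeneous and $b \geq 3$, we repeat the proof of Theorem \ref{thm:gap}, using Theorem \ref{thm:clique} in place of Theorem \ref{thm:mixed}.
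\end{proof}

As in \cite{Aubian,AC}, the construction forces one arc to go forward, by making sure that it would otherwise complete a clique.

\begin{proof}[Proof of Theorem \ref{thm:clique}]
Take a standard tournament on the vertex set of $R=R(H)$, and turn every edge of $R$ into a digon. Call the resulting semicomplete digraph $S_0$. A set is acyclic in $S_0$ if and only if it contains no edge and no triple of $R$. So by Observation \ref{obs:R}, $S_0$ is $2$-colorable if and only if $H$ is.

Form $S_1$ by adding three vertices $g,a_1,a_2$, the digons $ga_1$ and $ga_2$, the arc $a_2 \rightarrow a_1$, and the arcs
\[
g \rightarrow x, \qquad a_1 \rightarrow x, \qquad x \rightarrow a_2 \qquad \text{for every } x \in V(S_0).
\]
Form $S$ by adding a set $F$ of $b-3$ further vertices, each of which forms a digon with every other vertex. Let $T$ be obtained from $S$ by Lemma \ref{lem:blowup}.

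For Item 1, suppose that $T$ does not force $K_b$. Then $S$ has an ordering $\prec$ with no copy of $K_b$. Its restriction to $S_1$ has no copy of $K_3$, since $F$ would extend such a copy to a copy of $K_b$. In particular $a_2 \prec a_1$, as otherwise $g,a_1,a_2$ would form a copy of $K_3$. Let $X_1$ be the set of vertices of $S_0$ that precede $a_1$, and let $X_2$ be the set of the remaining ones, all of which follow $a_2$. Every vertex of $X_1$ is joined to $a_1$ by a backward arc, and every vertex of $X_2$ is joined to $a_2$ by a backward arc. Hence neither set contains a backward arc, and so both are acyclic. Thus $S_0$ is $2$-colorable, and so is $H$.

For Item 2, let $Y$ be a set of at most $m$ vertices of $T$, and let $X$ be the set of those $x \in V(S_0)$ for which $Y$ meets $V_x$. Then $X$ contains at most $m$ triples. By Observation \ref{obs:R}, it can be split into two acyclic sets $X_1$ and $X_2$. Consider the ordering
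\[
g,\quad X_1,\quad a_2,\quad a_1,\quad X_2,\quad F,
\]
in which the arcs inside $X_1$ and inside $X_2$ go forward. Outside $F$, every backward arc joins two sets that are consecutive in the cyclic sequence $\{g\},\{a_1\},X_1,X_2,\{a_2\}$. A $5$-cycle has no triangle, so there is no copy of $K_3$ outside $F$, and hence no copy of $K_b$. Now replace each vertex $x$ by $Y \cap V_x$, ordered with all arcs going forward. A clique in the resulting backedge graph of $T[Y]$ has at most one vertex in each $V_x$. By Item 1 of Lemma \ref{lem:blowup}, a clique of size $b$ would thus give a copy of $K_b$ in the ordering above. So $T[Y] \in \T(K_b)$.
\end{proof}

\section{The Chromatic Number of Poset Tournaments}\label{sec:poset}

In this section we prove Theorem \ref{thm:poset}. We construct a tournament with two useful orderings. One shows that its clique number is small and its chromatic number is large, and the other shows that it is a poset tournament. Two orderings are used in a similar way by Crew, Fan, Koerts, Moore and Spirkl \cite{CFKMS} for tournaments with a chordal backedge graph.

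Recall that $v$ {\em covers} $u$ in a poset if $u<v$ and no element lies strictly between them. The covering pairs are the edges of the {\em cover graph}, which is always triangle-free. We rely on the following theorem of K\v{r}\'{\i}\v{z} and Ne\v{s}et\v{r}il.

\begin{theorem}[\cite{KN}]\label{thm:KN}
There are finite posets that are the intersection of two linear orders and whose cover graphs have arbitrarily large chromatic number.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:poset}]
Let $(V,<)$ be the intersection of linear orders $<_1$ and $<_2$, and suppose that its cover graph $G$ has chromatic number at least $2r$. Define a tournament $T$ on $V$ as follows. For $u <_1 v$, let $v \rightarrow u$ if $v$ covers $u$, and let $u \rightarrow v$ otherwise. The backedge graph of $<_1$ is $G$, so $T$ has clique number at most $2$.

If $v$ covers $u$ and $w$ covers $v$, then $w$ does not cover $u$, so $u \rightarrow w \rightarrow v \rightarrow u$ is a cyclic triangle. Hence in a transitive set of $T$, no vertex both covers a vertex of the set and is covered by one. Such a set therefore induces a bipartite subgraph of $G$. It follows that $T$ has chromatic number at least $r$.

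Now let $\prec$ be the reverse of $<_2$, and consider a pair $u <_1 v$. If $u$ and $v$ are incomparable in $(V,<)$, then $u \prec v$ and the arc $u \rightarrow v$ goes forward. If $u<v$, then $v \prec u$, so the arc between them goes forward exactly when $v$ covers $u$. Thus the edges of the backedge graph of $\prec$ are the comparable pairs that are not covering pairs. Suppose that $x \prec y \prec z$ and that $xy$ and $yz$ are edges of this graph. Then $z<y<x$, so $xz$ is an edge as well. Hence $T$ is a poset tournament.
\end{proof}

\end{document}
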